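\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\diam}{\mathop{\mathrm{diam}}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Well-Centered Adaptive Tetrahedral Meshing\\ of Arbitrary Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every polyhedron in three dimensions has a \emph{completely
well-centered} triangulation, one in which each tetrahedron and each triangle
has its circumcenter in its interior. Such triangulations were known only for
special domains, such as the cube and the regular tetrahedron. Our meshes can
also be graded. For each Lipschitz polyhedron there is a finite set of
well-centered tetrahedra with which the polyhedron can be meshed according to
any local size function, using at most a constant times as many elements as
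the best mesh of bounded aspect ratio.
\end{abstract}

\section{Introduction}

The covolume method~\cite{Nic} and the discrete exterior calculus~\cite{Hir}
work with two meshes at once, a triangulation and the dual mesh formed from its
circumcenters. The two fit together best when the triangulation is
\emph{well-centered}, meaning that every simplex, of every dimension, has its
circumcenter in its relative interior. Each simplex then meets its dual cell at
a right angle, and every dual cell has positive measure. Convergence theorems
for the discrete exterior calculus take a shape-regular family of well-centered
meshes as a hypothesis~\cite{SchTso,GuzPot}.

In the plane, a well-centered triangulation is simply an acute one.
Eppstein~\cite{Epp} showed that well-centered planar meshes with polygonal
elements can have very little variety: his diamond-kite meshes give dual pairs
with only four element shapes, which follow any size function with a nearly
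minimum number of elements. He left open the problem of making them conform to
a boundary. In three dimensions, to our knowledge, it has not been known whether
a general polyhedron has any well-centered triangulation at all. We prove that
it does, and that the properties of Eppstein's meshes can be obtained as well:
\begin{itemize}
\item Every finite simplicial complex in $\R^3$ has a well-centered subdivision
(Theorem~\ref{thm:all}). The domain may be nonconvex, may have arbitrarily sharp
edges and corners, and may contain internal boundaries.
\item The subdivision is given by a local rule, in which the triangulation of a
face depends only on that face (Theorem~\ref{thm:rule}).
\item For each Lipschitz polyhedron, finitely many element shapes suffice to
follow every size function, and the number of elements is optimal up to a
constant factor (Theorem~\ref{thm:graded}).
\item The dual meshes are uniformly nondegenerate (Theorem~\ref{thm:dual}).
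Thus the families of meshes assumed in~\cite{SchTso,GuzPot} exist on every
Lipschitz polyhedron.
\end{itemize}
These are existence results. The constants depend on the polyhedron, come from
compactness arguments, and are far too large for practical use.

The proof rests on the observation that a sphere imposes almost no conditions
on a mesh: any fine acute triangulation inscribed in it can be joined to its
center. The same is true of the scalloped boundary of a union of equal balls,
provided that the triangulation follows the creases between the balls. We use
such surfaces to separate pieces of mesh that would otherwise not match. The
difficulty is to fill the spaces between them. Section~\ref{sec:slab} fills one
kind of space by explicit calculation, Section~\ref{sec:prism} uses it to fill
a prism over any triangle, and Section~\ref{sec:rule} uses prisms to fill a
tetrahedron.

\subsection{Related work}

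The closest earlier work is that of VanderZee, Hirani, and Guoy~\cite{VHG}, who
found well-centered triangulations of space, slabs, infinite rectangular prisms,
the cube, and the regular tetrahedron. Their cube has 194 tetrahedra, was found
with the help of numerical optimization, and extends to domains tiled by unit
cubes. The optimization method~\cite{VHGR} is not guaranteed to succeed, and
infinitely many vertex links are incompatible with being
well-centered~\cite{VHGZR}. Ho\v{s}ek~\cite{Hos} studied tilings of space by
identical well-centered tetrahedra. Tetrahedra with acute dihedral
angles~\cite{ESU,KPP} form a different class: neither condition implies the
other~\cite{VHG}.

In two dimensions, acute triangulations exist for all polyhedral
surfaces~\cite{BurZal}, and Wasserman~\cite{Was} has recently used them to
construct uniform families of meshes for the discrete exterior calculus on
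smooth surfaces. The idea of transferring a nearly regular mesh by a conformal
map, which we use in Section~\ref{sec:prism}, is due to Colin de Verdi\`ere and
Marin~\cite{CdVM} and was developed further by Bishop~\cite{Bis}.

We borrow several other ideas. Decomposing a union of balls into joins is due to
Edelsbrunner~\cite{Ede}, and covering vertices and edges by balls is standard in
conforming Delaunay triangulation~\cite{MMG}. Raising the vertices of a front one
at a time comes from tent pitching~\cite{UngShe}. Our triangulation of a
rectangle is a stretched version of the eight-triangle acute triangulation of the
square~\cite{CasLor}. The Lov\'asz local lemma was used to perturb meshes by
Boissonnat, Dyer, and Ghosh~\cite{BDG}. Our size analysis follows
Ruppert~\cite{Rup}, Mitchell and Vavasis~\cite{MitVav}, and Eppstein~\cite{Epp}.

\section{Joins and roofs}

Being well-centered is an open condition on the vertices of a simplex, and is
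preserved by similarities. A \emph{compact family} of simplices is a set of
nondegenerate simplices that is compact up to congruence. A compact family of
well-centered tetrahedra has a positive \emph{tolerance}: moving each vertex by
less than this distance leaves each tetrahedron well-centered and keeps its
orientation. We write $\sigma*\tau$ for the convex hull of two simplices.

\begin{lemma}\label{lem:join}
Let $\sigma$ and $\tau$ be well-centered simplices with circumradii less than
$R/\sqrt2$. If every vertex of $\sigma$ is at distance $R$ from every vertex of
$\tau$, then $\sigma*\tau$ is a well-centered simplex.
\end{lemma}

\begin{proof}
Let $r$ and $r'$ be the circumradii. The two simplices are orthogonal to each
other and to the segment connecting their circumcenters, whose length $d$
satisfies $d^2=R^2-r^2-r'^2>0$. The circumcenter of $\sigma*\tau$ lies on this
segment, at the positive distances $(R^2-2r^2)/2d$ and $(R^2-2r'^2)/2d$ from its
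ends. The same argument applies to faces of $\sigma$ and $\tau$, whose
circumradii are no larger.
\end{proof}

We say that two tetrahedra are \emph{glued} along a triangle if they share it and
lie on opposite sides of it. To recognize triangulations we use the following
standard criterion~\cite[Section~4.5]{DRS}.

\begin{lemma}\label{lem:glue}
Let finitely many tetrahedra lie in a convex polyhedron $Q$. Suppose that each of
their triangles either lies in $\partial Q$ or glues exactly two of them, and that
some generic point lies in exactly one of them. Then they triangulate $Q$.
\end{lemma}

Let $K$ be an acute triangulation of a planar region. Each simplex $\sigma$ of $K$
has a \emph{dual cell} $\sigma^*$. For a triangle this is its circumcenter. For an
edge it is the segment connecting the circumcenters on its two sides, stopping at
the midpoint of the edge if the edge is on the boundary. For a vertex it is the
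polygon that these segments cut out around it. Given $R$ large compared to the
triangles of $K$, lift each point $x\in v^*$ to height $\sqrt{R^2-|x-v|^2}$. The
result is the \emph{roof} over $K$. It consists of spherical patches, one per
vertex, separated by \emph{creases} over the duals of the edges.

Suppose that the roof has an inscribed triangulation by acute triangles that
respects its patches and creases. The \emph{roof joins} are the tetrahedra
$\sigma*\tau$, where $\sigma\in K$ and $\tau$ is a simplex of the roof over
$\sigma^*$, with $\dim\sigma+\dim\tau=2$. They are well-centered by
Lemma~\ref{lem:join}. They are glued to each other along all triangles except those
in $K$, in the roof, or over $\partial K$, because the products of the simplices
$\sigma$ with their dual cells $\sigma^*$ tile the horizontal cross-sections
between $K$ and the roof.

\section{Slabs over nearly rhombic meshes}\label{sec:slab}

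Fix an angle $A^*$ with $72^\circ\le A^*<90^\circ$. A \emph{model triangle} is an
isosceles triangle with legs of length $2$ and apex angle $A\in[72^\circ,A^*]$. We
write $c=\cos A$, so that $0<c<1/3$.

Let $K$ be a planar triangulation in which one edge of each triangle is designated
as its \emph{base}, and each interior edge is the base of both or neither of its
triangles. The other edges are \emph{legs}. Let $K'$ be the subdivision of $K$ by
edge midpoints. We say that a vertex of $K'$ has type $P$ if it is a vertex of $K$,
type $S$ if it is the midpoint of a leg, and type $M$ if it is the midpoint of a
base. We call $K$ \emph{$\varepsilon$-rhombic} if each vertex $q$ of $K'$ has a
scale $\ell_q>0$ such that every triangle of $K$ containing $q$, after division by
$\ell_q$, has side lengths within $\varepsilon$ of those of a model triangle, with
bases corresponding.

\subsection{The construction}

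We triangulate $K\times[-H,H]$, for large $H$, leaving a copy of $K$ on the top and
the bottom. Let $g>0$ be small. Give each vertex of type $S$ an offset
$s\in\{-g,0,g\}$, so that the two legs of each triangle have different offsets. This
is possible because each leg shares a triangle with at most two others. Over each
vertex $q$ of $K'$ place a column of vertices at heights $\zeta\ell_q^2/H$, where
\[
\begin{array}{ll}
\zeta=\pm(\frac12+g)&\text{for type }P,\\[2pt]
\zeta=s-1,\ s,\ s+1&\text{for type }S,\\[2pt]
\zeta=\pm\frac12,\ \pm\frac32&\text{for type }M.
\end{array}
\]
Call one end of each base its \emph{first} end. If $M$ is the midpoint and $P$ the
first end, let $\xi$ be the vector parallel to the base with
$\xi\cdot(P-M)=2g\ell_M^2$. Shift the upper two vertices of the column over $M$
horizontally by $-\xi\ell_M^2/H^2$. This tilts the middle edge of the column
slightly.

The lowest vertices of the columns form a copy of $K'$, which we connect to the
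bottom copy of $K$ as follows. Let $p_1p_2p_3$ be a bottom triangle with apex $p_1$.
Write $P_i$, $S_i$, and $M$ for the lowest vertices over $p_i$, over the midpoint of
$p_1p_i$, and over the midpoint of $p_2p_3$. We use the seven tetrahedra
\begin{gather*}
p_1*P_1S_2S_3,\qquad p_1*MS_2S_3,\qquad p_1p_2p_3*M,\\
p_i*P_iMS_i,\qquad p_1p_i*S_iM\qquad(i=2,3).
\end{gather*}
To see that they fit together, identify the cross-section halfway up with the
triangle $x,y\ge0$, $x+y\le4$. The first two tetrahedra cut it in the two halves of
the unit square, and the third in the triangle $(1,1),(3,1),(1,3)$. The last four
cut it in the two remaining corner triangles and in the rectangles
$[1,3]\times[0,1]$ and $[0,1]\times[1,3]$. The highest vertices of the columns are
connected to the top copy of $K$ in the same way. We call these two parts the
\emph{outer layers}.

Between them, we sweep a front upward through each triangle of $K'$. To \emph{raise}
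a vertex $v$ is to replace it by the next vertex of its column, adding the
tetrahedron spanned by these two vertices and the other two current vertices of the
triangle. We use the following order:
\begin{enumerate}
\item Raise the vertices of type $M$.
\item Raise the vertices of type $S$, in increasing order of offset.
\item Raise the vertices of types $P$ and $M$. Along each base, the first end is
raised before the midpoint, and the other end after the midpoint.
\item Repeat step 2.
\item Repeat step 1.
\end{enumerate}
The order in which the two ends of an edge of $K'$ are raised depends only on that
edge, so the tetrahedra over neighboring triangles match.

\subsection{Verification}

\begin{lemma}\label{lem:slab}
There are $g,\varepsilon,H_0>0$, depending only on $A^*$, such that this
triangulation of $K\times[-H,H]$ is well-centered whenever $K$ is
$\varepsilon$-rhombic and $H\ge H_0\max\ell_q$.
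\end{lemma}

\begin{proof}
We verify strict inequalities for a model triangle, with all scales equal to $1$, in
the limit $H\to\infty$. By continuity and compactness they persist for small
$\varepsilon$ and large $H$.

\emph{The outer layers.} Here we may also take $g=0$. The barycentric coordinates of
the circumcenter of a simplex maximize
$\sum_{i<j}\lambda_i\lambda_j|v_i-v_j|^2$ subject to $\sum\lambda_i=1$. The squared
distance from a bottom vertex $p$ to a lowest column vertex $q$ is
$H^2-1+D(p,q)+o(1)$. Here $D(p,q)$ is the squared horizontal distance minus $0$, $1$,
or $2$, according as $q$ has type $P$, $S$, or $M$. On the edges that we use, $D$
vanishes except for
\[
D(p_1,M)=2c,\qquad D(p_2,M)=D(p_3,M)=-2c.
\]
Consider a simplex $\sigma*\tau$ with $\sigma$ in $K$ and $\tau$ in $K'$. As
$H\to\infty$, half of the barycentric weight goes to $\sigma$ and half to $\tau$. The
normalized weights $\mu$ on $\sigma$ and $\nu$ on $\tau$ converge to the maximizer of
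the strictly concave function
\[
\sum_{i<i'}\mu_i\mu_{i'}|p_i-p_{i'}|^2+\sum_{j<j'}\nu_j\nu_{j'}|q_j-q_{j'}|^2
+\sum_{i,j}\mu_i\nu_jD(p_i,q_j).
\]
The triangles of $K'$ have squared side lengths $1,1,2-2c$, and those of $K$ have
four times these values. Setting the derivatives along the constraints to zero gives:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{ll}
p_1*P_1S_2S_3:&\nu=\bigl(\frac{c}{1+c},\frac1{2+2c},\frac1{2+2c}\bigr),\\
p_1*MS_2S_3:&\nu=\bigl(\frac{3c}{1+c},\frac{1-2c}{2+2c},\frac{1-2c}{2+2c}\bigr),\\
p_1p_2p_3*M:&\mu=\bigl(\frac{2c}{1+c},\frac{1-c}{2+2c},\frac{1-c}{2+2c}\bigr),\\
p_i*P_iMS_i:&\nu=\bigl(\frac{1-c+2c^2}{2-2c^2},\frac{1-3c}{2-2c^2},\frac{2c}{1+c}\bigr),\\
p_1p_i*S_iM:&\nu_M=\frac1{2-2c^2},\quad \mu_1-\mu_i=\frac{c}{2-2c^2}.
\end{array}
\]
All weights are positive, because $0<c<1/3$. A triangle formed by an edge in one
level and a vertex in the other is acute in the limit if its two values of $D$ differ
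by less than the squared length of the edge. For edges of $K'$ the difference is at
most $2c<1$. For legs of $K$ it is at most $4c<4$, and for bases it is zero. The
triangles within one level are acute as well.

\emph{Raising a vertex.} Suppose that $v$ is raised by $\delta/H$ in a triangle
$vjk$. Let $y_j/H$ and $y_k/H$ be the heights of $j$ and $k$ above the old position
of $v$, measured in the direction of the new column edge. The two triangles
containing this edge are acute in the limit if $0<y_j,y_k<\delta$. The other two
tend to the acute triangle $vjk$.

The circumcenter of the tetrahedron is at height $\delta/2H$. Its projection tends to
the circumcenter of $vjk$, with barycentric coordinates
$\lambda_v,\lambda_j,\lambda_k$. The weights $\lambda^\pm$ of the two copies of $v$
therefore satisfy, in the limit, $\lambda^++\lambda^-=\lambda_v$ and
\[
(\lambda^+-\lambda^-)\tfrac\delta2+\lambda_j(y_j-\tfrac\delta2)
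+\lambda_k(y_k-\tfrac\delta2)=0.
\]
Both are positive if
\begin{equation}\label{eq:raise}
\bigl|\lambda_j(y_j-\tfrac\delta2)+\lambda_k(y_k-\tfrac\delta2)\bigr|
<\lambda_v\tfrac\delta2.
\end{equation}

The triangles of $K'$ are similar to those of $K$, and their bases are the edges of
types $SS$ and $PM$. If $v$ is the apex, then $y_j$ and $y_k$ are $\delta/2+O(g)$, and
(\ref{eq:raise}) holds for small $g$. Otherwise let $j$ be the apex and $k$ the other
end of the base, so that $\lambda_k=\lambda_v$ and $\lambda_j=2c\lambda_v$. Put
$e=y_j-\delta/2$. In all cases $e=O(g)$, and $k$ is either \emph{low}, with
$y_k=\gamma$, or \emph{high}, with $y_k=\delta-\gamma$, where $\gamma=O(g)$. Then
(\ref{eq:raise}) reads $\gamma+2ce>0$ in the low case and $\gamma-2ce>0$ in the high
case. Since $2c<1$, it is enough to have $\gamma\ge g$, together with $e\ge-g$ in the
low case and $e\le g$ in the high case. We check this for each step.
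\begin{itemize}
\item In steps 1 and 5, and when a vertex of type $P$ is raised in step 3, we have
$\gamma=g$ and $e=s\in[-g,g]$.
\item In steps 2 and 4, $\gamma$ is the difference of two distinct offsets, so
$\gamma\ge g$. If $s$ is the offset of $v$, then $e=o-s$ with $o\in\{-g,0,g\}$. In the
low case $v$ has the smaller offset, so $s\le0$ and $e\ge-g$. In the high case $s\ge0$
and $e\le g$.
\item When a vertex of type $M$ is raised in step 3, the tilt lowers the first end of
the base by $2g$ and the adjacent vertices of type $S$ by $g$. The first end, already
raised to $\frac12+g$, is therefore high with $\gamma=g$ and $e=s-g\le0$. The tilt
raises the other end, still at $-\frac12-g$, by $2g$. That end is low with $\gamma=g$
and $e=s+g\ge0$.\qedhere
\end{itemize}
\end{proof}

In this triangulation, the vertical segment over each vertex of $K$ is a union of
edges. If $H/\ell_q$ is also bounded above, the tetrahedra form a compact family
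after scaling.

\section{Prisms over arbitrary triangles}\label{sec:prism}

We now fill a prism over any triangle, in such a way that prisms over neighboring
triangles match. The shape of the triangle will be absorbed by a conformal map.
Because that map gives us no control over the boundary vertices, we separate the slab
from the sides of the prism by roofs.

\subsection{A hexagon inside the triangle}

Fix a compact family $\mathcal T$ of triangles, and choose $\beta>0$ so that all their
angles are at least $10\beta$. Put $A^*=90^\circ-\beta$; then $A^*\ge84^\circ$. Let
$\rho$ be small and let $R=2\rho\sin\beta$. From $T\in\mathcal T$, remove the disks of
radius $\rho$ around its vertices. Then remove the $R$-neighborhoods of the three
segments that remain of its sides. What is left is a curvilinear hexagon $V$. Three of
its sides are circular arcs, and each of the other three is a line segment continued
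tangentially by two circular arcs. All six of its angles equal $90^\circ+\beta$.

\begin{lemma}\label{lem:hex}
Let $\varepsilon>0$. If $\rho$ is small enough, then for every $T\in\mathcal T$ and
all large $n$, the hexagon $V$ has an inscribed $\varepsilon$-rhombic triangulation
$K_n$. Its boundary edges are bases, its vertices include the corners of $V$, and its
scales lie between two constant multiples of $1/n$. The choice of $\rho$, these
constants, and the lower bound on $n$ are uniform over $\mathcal T$.
\end{lemma}

\begin{proof}
We build an abstract surface $X$ from rhombi and map it almost conformally to $V$.

\emph{Combinatorics.} Glue two pentagons along a side. Regard the result as a hexagon
with sides of lengths $2,1,1,2,1,1$, and attach a long rectangular array of squares,
called an \emph{arm}, to each of three alternate sides. The six corners of the
resulting polygon each belong to one square. Its other boundary vertices belong to two
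squares or pentagons, and its interior vertices to four. Divide each square and
pentagon into triangles by joining its center to its vertices, taking its sides as
bases. Divide each of these triangles into $25$ similar triangles, with bases parallel
to the old one. The triangles pair up across their bases into rhombi, leaving half
rhombi along the boundary.

Say that a vertex has type $(r,b)$ if it is the apex of $r$ triangles and an end of the
base of $b$ triangles. The centers have types $(4,0)$ and $(5,0)$. The vertices of the
squares and pentagons have type $(0,8)$ in the interior, $(0,4)$ on the boundary, and
$(0,2)$ at the six corners. All others have type $(2,4)$ in the interior and $(1,2)$ on
the boundary. At each vertex of type $(4,0)$, $(0,8)$, or $(0,4)$, choose one incident
full rhombus and replace its base by its other diagonal. Make these choices
periodically along the arms. The chosen rhombi are disjoint, and each flip changes $r$
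by one at four vertices. Afterwards only the types in the table below remain.

\emph{Metric.} Give each rhombus, identified with the unit square, the metric
$du^2+2\cos A\,du\,dv+dv^2$, with its apexes at $(0,0)$ and $(1,1)$. Here $A(u,v)$ is a
smooth function with values in $[72^\circ,A^*]$ that is constant near each corner. Treat
half rhombi in the same way. A rhombus then has angle $A$ at an apex and $180^\circ-A$
at an end of its base. We choose the constant values near each vertex as follows.
\[
\begin{array}{c|c|c|c}
\text{type}&A\text{ at apexes}&A\text{ at ends of bases}&\text{total angle}\\\hline
(5,0)&72^\circ&-&360^\circ\\
(3,2)&84^\circ&72^\circ&360^\circ\\
(2,4)&80^\circ&80^\circ&360^\circ\\
(1,6)&72^\circ&84^\circ&360^\circ\\
(1,2)&80^\circ&80^\circ&180^\circ\\
(0,2)&-&90^\circ-\beta&90^\circ+\beta
\end{array}
\]
We take the functions $A$ to be periodic along the arms. All legs have unit length, so
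the pieces glue to a surface $X$. Its metric is flat near the vertices and Lipschitz in
normal coordinates along the legs.

We use the following classical facts. A H\"older continuous metric has $C^{1,\alpha}$
isothermal coordinates~\cite{Che}. A conformal map between domains with $C^{1,\alpha}$
boundary arcs is $C^1$, with nonzero derivative, up to those
arcs~\cite[Chapter~3]{Pom}. The same holds at corners of equal angle formed by line
segments or circular arcs, as one sees by applying a M\"obius transformation, a power
map, and Schwarz reflection. So the conformal maps below are $C^1$ and nonsingular on
each closed rhombus.

\emph{The map.} Let $T'$ be the triangle bounded by the lines through the three
straight pieces of $\partial V$. Near a vertex $o'$ of $T'$ with angle $\theta$, the
hexagon $V$ agrees with a copy, scaled by $\rho$, of an unbounded region $V_\theta$. This
region has two corners, does not depend on $\rho$, and coincides with a sector outside a
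bounded set.

An arm that is infinite in both directions is conformally equivalent to the strip
$0\le\operatorname{Im}z\le1$, with its period acting as a translation $z\mapsto z+\tau$.
We let $\operatorname{Re}z$ increase toward the outer end of the arm. By uniformization,
the surface with three infinitely long arms maps conformally onto $T'$, with the arms
going to the vertices. Likewise, an arm that keeps its outer end but is infinite in the
other direction maps conformally onto $\rho V_\theta$, with corners going to corners.

Write both maps in the coordinates $z$ and $\log(x-o')$. Each takes a half strip into a
strip and preserves the boundary lines. By reflection, each has the form
$-\theta z+\text{constant}$, up to an error that decays exponentially in $C^1$ along its
half strip. Lengthening the arm by one period changes the difference of the two constants
by $\theta\tau$. We may therefore choose its length, which tends to infinity as
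$\rho\to0$, so that they differ by at most $\theta\tau$. Interpolate between the two maps,
in these coordinates, over the middle third of each arm. This gives a homeomorphism
$\psi:X\to V$ that is $C^1$ on each rhombus. The ratio of the singular values of its
derivative tends uniformly to $1$ as $\rho\to0$. The conformal maps depend continuously on
$T$, so this convergence is uniform over $\mathcal T$.

Finally, divide each triangle of $X$ into $n^2$ triangles and map their vertices by $\psi$.
For small $\rho$ and large $n$ the result is $\varepsilon$-rhombic, with $2\ell_q$ equal to
the length of a leg next to $q$. For fixed $\rho$, the same $\psi$ serves for all nearby
triangles after a small deformation of $V$, so the constants are uniform by compactness.
\end{proof}

\subsection{The sides of the prism}

Let the prism have height $L=\omega/N$, where $\omega$ is a small constant and $N$ is a large
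integer. For an edge $e$ of $T$, we triangulate the side $[0,|e|]\times[0,L]$ as follows. At
one end place the vertices
\[
o^-=(0,0),\quad o^+=(0,L),\quad a^-=(\rho,0),\quad a^+=(\rho,L),\quad
a^0=\bigl(\sqrt{\rho^2-L^2/4},\,L/2\bigr),
\]
and the triangles $o^-a^-a^0$, $o^-o^+a^0$, and $o^+a^0a^+$. Treat the other end
symmetrically. Divide the region between them into two rows of $N$ rectangles, of width
$W=(|e|-2\rho)/N$ and height $Y=L/2$. Note that $L/W=O(\omega)$. The point $a^0$ is displaced
from a corner of these rectangles by $O(L^2)$, which is negligible in what follows.

In coordinates centered in one rectangle, add the vertices $(0,\pm Y/2)$ and $(\pm\eta,0)$,
where $\eta=Y^2/4W$. Join each of the two interior vertices to the other one, to both points
$(0,\pm Y/2)$, and to the two nearest corners. The eight resulting triangles are acute when
$\omega$ is small. The only doubtful angle is the one at $(\eta,0)$ between the directions to
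$(0,Y/2)$ and $(W/2,Y/2)$, where the inner product is $Y^2/8+\eta^2>0$. Up to errors
$O(\omega L)$, the circumcenters of these triangles are
\[
(0,\pm Y/4),\qquad(\pm W/4,\pm3Y/8),\qquad(\pm W/4,0).
\]
So each dual edge is of one of two kinds. Either it lies within $O(\omega L)$ of one of the
vertical lines $x=0,\pm W/4$, or it has slope $O(\omega)$. This is the reason for using such
thin triangles: the creases of their roof can be followed by a stack of slabs.

\subsection{Filling the prism}

\begin{theorem}\label{thm:prism}
For every compact family $\mathcal T$ of triangles there is an $L>0$ such that each prism
$T\times[0,L]$, $T\in\mathcal T$, has a well-centered triangulation with the following
properties. The triangulation of a side $e\times[0,L]$ depends only on the length of $e$, and
is symmetric under reversing $e$. The tetrahedra belong to a compact family of well-centered
tetrahedra that depends only on $\mathcal T$.
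\end{theorem}

\begin{proof}
Take $\varepsilon$ and $H_0$ from Lemma~\ref{lem:slab}, and take $\rho$ from
Lemma~\ref{lem:hex} applied with $\varepsilon/2$. Let $n=\lceil C/L\rceil$, where $C$ is so
large that $L/40\ge 2H_0\max\ell_q$. With these choices fixed, we will take $\omega$ small and
then $N$ large.

\emph{The void.} Remove from the prism the balls of radius $\rho$ around its six vertices, and
the balls of radius $R$ around all other vertices of the three sides. As $N\to\infty$, the
lateral boundary of the remaining void is within $O(W^2+L^2)=o(L)$ of
$\partial V\times[0,L]$. It consists of spherical patches, separated by the following creases:
\begin{itemize}
\item the creases of the roofs over the three arrays of rectangles. At each end, the creases
dual to $a^-a^0$ and $a^0a^+$ continue around the balls at these points, staying within $L/100$
of the heights $L/4$ and $3L/4$, with slope $O(L)$;
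\item the arcs at height $L/2$ between the spheres around $o^-$ and $o^+$;
\item six nearly vertical \emph{corner curves}, along the corners of $V$, where spheres of radius
$\rho$ meet spheres of radius $R$.
\end{itemize}
By the list of circumcenters above, there are functions $0=z_0<z_1<\dots<z_8=L$ on $V$ whose
graphs pass within $O(\omega L)$ of all the nearly horizontal creases. We may take $z_4=L/2$, take
$z_2$ and $z_6$ within $L/100$ of $L/4$ and $3L/4$, and take $z_1,z_3,z_5,z_7$ at distance between
$L/16$ and $L/8$ from the nearest of $0,L/2,L$. Extending them from $\partial V$ as Lipschitz
functions, we can give them slope $O(\omega)$. Their consecutive differences lie in $[L/20,L/4]$.

\emph{Filling the void.} The nearly vertical creases of the roofs occur at intervals of at least
$W/4$ along the straight parts of $\partial V$. Deform $K_n$, sliding its boundary along
$\partial V$, so that it has a vertex at each of these places. This requires displacements
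$O(1/n)$ spread over distances proportional to $W$. The deformation has derivative within
$O(\omega)$ of the identity, so $K_n$ remains $\varepsilon$-rhombic.

Between each two consecutive graphs $z_j$ and $z_{j+1}$, place the slab of Lemma~\ref{lem:slab}
over $K_n$, positioning the vertices over each point $x$ by using $H=(z_{j+1}(x)-z_j(x))/2$. Each
tetrahedron is within $O(\omega L)$ of a tetrahedron from a slab of constant thickness. After
division by $L$, those tetrahedra form a compact family that does not depend on $\omega$ or $N$.

Each lateral triangle of this stack lies between two consecutive graphs and between two consecutive
vertical lines over vertices of $K_n$. It therefore corresponds to a single patch of the void. Move
each lateral vertex onto the spheres of all the patches to which its triangles correspond, keeping
the top and bottom vertices in their planes. These motions have length $O(\omega L)+o(L)$. For small
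$\omega$ and large $N$ they are within the tolerance, and the void is filled by well-centered
tetrahedra.

\emph{Filling the balls.} Add the roof joins between the rectangles of each side and the lateral
triangulation of the void. At the ends of the roofs they leave exposed the triangles that join an edge
of a corner curve to one of $a^-,a^0,a^+$, and those that join a vertex of a corner curve to $a^-a^0$ or
$a^0a^+$. Each of these triangles is acute, has circumradius $R/2+o(1)$, and has all its vertices at
distance $\rho$ from $o^-$ or from $o^+$. The remaining lateral triangles of the void are inscribed in
the same two spheres. Join each of these triangles to the center of its sphere, and join each of their
edges at height $L/2$ to $o^-o^+$. All of these tetrahedra are well-centered by Lemma~\ref{lem:join}.

Every triangle now either glues two tetrahedra or lies on the boundary of the prism, where the sides have
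the prescribed triangulations. A generic point deep inside the void is covered once, so
Lemma~\ref{lem:glue} applies. All the estimates are uniform over $\mathcal T$. We may therefore fix one
value of $\omega$ and one of $N$ for the whole family, and the tetrahedra then lie in a compact family.
\end{proof}

The bottom faces of these prisms give acute triangulations of the triangles in $\mathcal T$ that match
along edges of equal length. We use these in the next section as well.

\section{A subdivision rule}\label{sec:rule}

A \emph{labeled simplex} is a Euclidean simplex whose vertices have distinct colors and positive scales.
Its faces inherit these labels. Two labeled simplices have the same \emph{type} if some similarity between
them preserves colors and multiplies scales by its ratio. Throughout this section we fix finitely many
types of tetrahedra. We take one tetrahedron of each type, and identify faces of the same type, of all
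dimensions. Whatever we do on a face will depend only on its type.

Extend the scales to an affine function $s$ on each tetrahedron. The metric $|dx|/s$ is respected by the
identifications. It is conformal to the Euclidean metric, so small simplices have nearly the same shape
in both. In Section~\ref{sec:blocks}, lengths refer to this metric.

\subsection{Curved blocks}\label{sec:blocks}

By a \emph{surface} we mean a finite union of compact smooth surfaces with convex corners, each lying in
one tetrahedron, and glued along boundary arcs in the identified faces. A \emph{uniform triangulation} of
a surface is a family of inscribed triangulations, one for each sufficiently small $h>0$. They must respect
the boundary arcs and corners of every piece, have edge lengths between two constant multiples of $h$, and
have angles at most a constant less than $90^\circ$.

Every surface has a uniform triangulation. To obtain one, start with a smooth triangulation and divide each
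triangle into $\lceil1/h\rceil^2$ parts. After scaling by $1/h$, these parts approximate triangles from a
compact family, which we subdivide as the bottom faces in Theorem~\ref{thm:prism}. For a smooth family of
surfaces parametrized by an interval, the constants can be taken to be the same for all members.

A \emph{block} is the image of a map $\Phi(x,t)$, defined on the product of a surface $\Sigma$ with $[0,1]$,
that is a smooth embedding on each piece and has $\partial_t\Phi$ orthogonal to the level surfaces
$\Phi(\Sigma,t)$. Its \emph{caps} are the levels $0$ and $1$. Its \emph{sides} are swept out by the boundary
arcs of the pieces of $\Sigma$.

\begin{lemma}\label{lem:block}
Given uniform triangulations of the two caps of a block, for all small $h$ there is a mesh of well-centered
tetrahedra that fills the block, with its boundary replaced by inscribed triangles. The mesh has the given
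triangulations on the caps, and induces uniform triangulations of the sides that agree where pieces are glued.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a large constant, let $m$ be an even integer nearest to $1/\Lambda h$, and let $t_i=i/m$. Let
$K_i$ be a uniform triangulation of level $t_i$, with $K_0$ and $K_m$ the given ones, and regard each $K_i$ as
drawn on $\Sigma$. We will put a roof over $K_i$, an inverted roof under $K_{i+1}$, and a layer of prisms between
the two.

For fixed $\Lambda$, each neighborhood of diameter $O(h)$ in the block becomes Euclidean as $h\to0$, after scaling
by $1/h$. In this limit the levels are parallel planes, the curves $\Phi(x,\cdot)$ are perpendicular to them, and
the boundary arcs of $\Sigma$ are straight. Segments, midpoints, and circumcenters on $\Sigma$ are thus well defined
up to errors $o(h)$. We make any consistent choice of them, using only the data on a boundary arc for points of that
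arc. Let $G_i$ be the graph formed by the duals of the edges of $K_i$. Its \emph{nodes} are the circumcenters of
triangles and the midpoints of boundary edges.

\emph{General position.} We first arrange that every node of $G_i$ is at distance at least $\kappa h$ from
$G_{i\pm1}$, where $\kappa>0$ does not depend on $\Lambda$. For odd $i$, move each vertex of $K_i$ independently and
uniformly at random in a disk of radius $\kappa_0h$. Boundary vertices move in an interval of the boundary instead, and
corners stay fixed. We take $\kappa_0$ small enough that $K_i$ remains uniform. There is one bad event for each node and
each nearby arc of an adjacent graph. Each event depends on boundedly many vertices, and each vertex affects boundedly
many events.

In the Euclidean limit, the incidence of a given node with a given arc requires an analytic equation in the random
displacements that does not hold identically. There are three cases.
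\begin{itemize}
\item A moving arc lies on the bisector of an edge with a movable endpoint, so it does not always pass through a fixed
node.
\item A moving circumcenter belongs to a triangle with at least two movable vertices. These slide it along two
nonparallel bisectors, so it does not stay on a fixed line.
\item A moving boundary node slides along the boundary, which the fixed graph meets only in isolated points.
\end{itemize}
The local configurations range over a compact set, so the probabilities of the bad events tend uniformly to zero with
$\kappa$. The Lov\'asz local lemma~\cite{AloSpe} states that events of probability at most $p$, each independent of all
but $d$ others, can be avoided simultaneously if $4pd\le1$. It gives the required perturbation.

Now overlay $G_i$, $G_{i+1}$, and the boundary arcs. Two crossing arcs have length $O(h)$, and the ends of each are at
distance at least $\kappa h$ from the other. So the crossing angles are bounded below, and the vertices of the overlay are
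separated by a constant multiple of $h$. In the Euclidean limit each face is convex, being the intersection of two dual
cells. Triangulate each face from its centroid. After scaling by $1/h$, the side lengths of the resulting triangles are
those of a compact family $\mathcal T$ that does not depend on $\Lambda$.

\emph{The layers.} Apply Theorem~\ref{thm:prism} to $\mathcal T$. Scaling back by $h$, we obtain matching triangulated
prisms of height $Lh$ over the triangles of the overlay. Let $u(x)=|\partial_t\Phi(x,t_i)|$, and give the point
$\Phi(x,t_i+z/u(x))$ the coordinates $(x,z)$. The next level is at $z=u(x)/m$. Put
\[
R(x)=\tfrac12\bigl(u(x)/m-Lh\bigr),
\]
which lies between two constant multiples of $\Lambda h$, and place the prisms between the heights $R(x)$ and $R(x)+Lh$.

Lower each vertex on the bottom of this layer to height $\sqrt{R(x)^2-d(x)^2}$, where $d(x)$ is its distance in $\Sigma$
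from a vertex of $K_i$ whose dual cell contains it. Raise the vertices on the top symmetrically, using $K_{i+1}$. These
motions have length $O(h/\Lambda)$. We fix $\Lambda$ so large that they are well within the tolerance of the prisms, and
that $R$ is much larger than the triangles of the $K_i$. The bottom of the layer respects $G_i$, so we may add its roof
joins with $K_i$. In the same way we join the top to $K_{i+1}$.

As $h\to0$, the variation of $R$ across one tetrahedron is $o(h)$. Any limit of rescaled tetrahedra is therefore either a
prism tetrahedron moved within its tolerance, or an exact roof join. All such limits are well-centered and are glued to
their neighbors, and they form a compact family. Hence the same holds for the actual tetrahedra when $h$ is small, and the
triangulations of the sides are uniform. Vertices over a boundary arc of $\Sigma$ lie exactly on the corresponding side of
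the block, and are determined by the data on that side.
\end{proof}

This lemma lets us prescribe the triangulations of the caps, but not of the sides. We must therefore arrange the blocks so
that each side lies against a sphere, against the cap of a later block, or in a face across which the block continues.

\subsection{Dividing a tetrahedron into blocks}

Let $\Gamma_0$ be the graph of the edges of the tetrahedra. In each tetrahedron, draw a short segment perpendicularly inward
from the centroid of each face, and connect its inner end to the centroid of the tetrahedron. Let $\Gamma_1$ be the graph
formed by these segments. We will fill smooth neighborhoods of $\Gamma_0$ and $\Gamma_1$, and then the space between them.

Around each node $v$ of either graph, place a ball $B_v$ whose Euclidean radius is a small constant times $s(v)$. Let $B_v^+$
be the concentric ball of twice the radius. Fix an angle $\varphi$ that is small compared to the angles at the nodes between
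edges, and between edges and faces not containing them. Along each edge $e=vw$ of either graph, place a \emph{chain} of equal
balls of much smaller radius $\rho_e$. Their centers are equally spaced along $e$, less than $\rho_e$ apart, with the first on
$\partial B_v$ and the last on $\partial B_w$. We cover these balls by three kinds of block.
\begin{itemize}
\item The \emph{ring} of $e$ is obtained by rotating a planar region around $e$. The inner boundary of this region follows
$\partial B_v$, from angle $\varphi$ with $e$ to the chain, then follows the chain, and then follows $\partial B_w$ out to angle
$\varphi$. Its two ends are radial segments, from $\partial B_v$ to $\partial B_v^+$ and from $\partial B_w$ to $\partial B_w^+$.
Its outer boundary is a smooth curve that starts along $\partial B_v^+$, leaves it to run close to the chain, and ends along
$\partial B_w^+$. All corners of the region are convex. The parameter $t$ is the angle of rotation. For an edge of $\Gamma_0$ we
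use one block in each incident tetrahedron, with caps on the two faces containing the edge. For an edge of $\Gamma_1$ we cut the
ring into two blocks by a plane through the edge.
\item The \emph{gasket} of $e$ at $v$ is the part of $B_v^+\setminus B_v$ at angles between $\varphi$ and $2\varphi$ from $e$. The
parameter $t$ is this angle.
\item The \emph{collar} of $v$ is the part of $B_v^+\setminus B_v$ at angle at least $2\varphi$ from all the edges at $v$. The
parameter $t$ is the distance from $v$.
\end{itemize}
The union of the balls and blocks along $\Gamma_i$ is a thin regular neighborhood $N_i$ of $\Gamma_i$. Its boundary is smooth and
meets the faces of the tetrahedra at right angles, because near each face it is made of spheres centered in the face and surfaces
of revolution around axes in the face.

The space between $N_0$ and $N_1$ is one more block. Indeed, $\Gamma_1$ is isotopic to the dual graph of the tetrahedra, so $N_0$
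and $N_1$ are the two parts of the usual Heegaard decomposition~\cite{Hem}. In each tetrahedron, the space between them is
diffeomorphic to the product of an interval with a sphere with four holes, and it meets each face in an annulus. For each type of
face, choose a function on this annulus that has no critical points and equals $0$ on $\partial N_0$ and $1$ on $\partial N_1$. By
the product structure, these functions extend over each tetrahedron to a function $f$ with the same properties.

In a thin layer along each face, blend $f$ with the function that is constant along curves orthogonal to the face and tangent to
$\partial N_0$ and $\partial N_1$. This creates no critical points, since the two functions agree on the face and have a nonzero
derivative along it. Now $\nabla f$ is tangent to the faces, and on each face it depends only on the type of the face. The flow of
$\nabla f/|\nabla f|^2$ from $\partial N_0$ to $\partial N_1$ is the required map $\Phi$.

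\begin{theorem}\label{thm:rule}
For every finite set of types of labeled tetrahedra, one can choose a well-centered triangulation for each type, in such a way that
faces of the same type receive corresponding triangulations.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:block} to the blocks in the following order, with the same small $h$ for all of them.
\begin{enumerate}
\item Choose uniform triangulations of the caps of the rings and collars, using the same one wherever caps are identified, and fill
these blocks.
\item Each gasket has one cap on a side of a ring and the other on a side of a collar. These already have uniform triangulations.
Fill the gaskets.
\item The surfaces $\partial N_0$ and $\partial N_1$ are now uniformly triangulated, by sides of rings and gaskets and by caps of
collars. Fill the block between them.
\end{enumerate}
The blocks of the first two steps also give an acute triangulation inscribed in the boundary of the union of the balls, respecting
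the circles where the spheres meet. Join each of its triangles to the center of its sphere. Join each edge on a circle between two
consecutive balls of a chain to the segment connecting their centers. Finally, for each edge $xy$ on the circle between $B_v$ and
the first ball of a chain, with center $a$, add the tetrahedron $v*axy$. The triangle $axy$ is acute, is inscribed in $\partial B_v$,
and has circumradius close to $\rho_e/2$. All these tetrahedra are well-centered for small $h$, by Lemma~\ref{lem:join}.

Within one original tetrahedron, every triangle either lies in a face or glues two of the new tetrahedra. A generic point close to a
vertex $v$ lies in exactly one of the tetrahedra incident to $v$, and in no other. By Lemma~\ref{lem:glue} we have a triangulation. On
each face it consists of caps of rings, sides of other blocks, and triangles incident to centers of balls, all of which depend only on
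the type of the face. On each edge it is given by the centers of the chain.
\end{proof}

\begin{theorem}\label{thm:all}
Every finite simplicial complex in $\R^3$ has a well-centered subdivision. In particular, every polyhedron has a well-centered
triangulation.
\end{theorem}

\begin{proof}
Give all vertices different colors and scale $1$. If an edge or triangle lies in no tetrahedron, attach a new tetrahedron to it
abstractly. Apply Theorem~\ref{thm:rule}, and discard the attached tetrahedra.
\end{proof}

\section{Adaptation to a local size function}

Let $\Omega$ be a bounded polyhedron with connected interior and Lipschitz boundary. A \emph{size function} is a function $\sigma$ on
$\Omega$ with a positive lower bound. A mesh \emph{obeys} $\sigma$ if $\diam T\le\sigma(p)$ whenever an element $T$ contains the point $p$.
As in~\cite{Rup,Epp}, we compare meshes by means of the local feature size
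\[
\hat\sigma(p)=\min\Bigl(\diam\Omega,\ \inf_{q\in\Omega}\bigl(\sigma(q)+|p-q|\bigr)\Bigr).
\]

We first build a graded mesh by newest vertex bisection~\cite{Mau,Tra}, starting from the barycentric subdivision of a triangulation of
$\Omega$. We need the following facts about this process~\cite{Ste}. Bisecting an element $T$ and then restoring conformity takes finitely
many steps. The elements that can occur fall into finitely many similarity classes, and each bisection halves the volume and increases the
\emph{generation} by one. Every element $T'$ created while bisecting $T$ and restoring conformity has generation at most one more than that
of $T$, and lies within distance $O(\diam T')$ of $T$.

\begin{theorem}\label{thm:graded}
For each $\Omega$ there is a finite set of well-centered tetrahedra with the following property. For every size function $\sigma$, there is
a triangulation of $\Omega$ that obeys $\sigma$ and whose elements are all similar to members of this set. It has at most $C$ times as many
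elements as any triangulation of aspect ratio at most $\alpha$ that obeys $\sigma$, where $C$ depends only on $\Omega$ and $\alpha$.
\end{theorem}

\begin{proof}
Bisect elements that violate $\sigma$, restoring conformity each time, until none remain. This terminates because $\sigma$ is bounded below.
Each final element $T'$ is either an initial element or was created while bisecting some $T$ that contains a point $q$ with
$\sigma(q)<\diam T=O(\diam T')$. In both cases $\hat\sigma=O(\diam T')$ throughout $T'$. So the number of elements is
$O(\int_\Omega\hat\sigma^{-3})$.

In any triangulation of $\Omega$ with bounded aspect ratio, boundedly many tetrahedra meet at each vertex. They are connected through shared
triangles, and so have comparable diameters. In particular, the vertices of the bisection mesh can be properly colored with a bounded number of
colors. Give each vertex the scale $2^{-\lfloor k/3\rfloor}$, where $k$ is the largest generation of an incident element. The labeled tetrahedra
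then belong to a finite set of types that does not depend on $\sigma$. Subdivide them according to Theorem~\ref{thm:rule}. The result is a
well-centered triangulation that obeys $\sigma$, uses a fixed finite set of shapes, and has $O(\int_\Omega\hat\sigma^{-3})$ elements.

For the lower bound, consider any triangulation of aspect ratio at most $\alpha$ that obeys $\sigma$. Assign to each vertex the largest diameter of
an incident element, and interpolate linearly. The resulting function is comparable to the diameter of the element at each point, and has bounded
gradient. It is therefore Lipschitz, since distances inside $\Omega$ are comparable to Euclidean distances. It follows that the element containing
$p$ has diameter $O(\sigma(q)+|p-q|)$ for every $q$, and hence diameter $O(\hat\sigma(p))$. So $\hat\sigma^{-3}$ has bounded integral over each
element, and the number of elements is at least a constant times $\int_\Omega\hat\sigma^{-3}$.
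\end{proof}

\begin{theorem}\label{thm:dual}
In the meshes of Theorem~\ref{thm:graded}, the circumcentric dual of a $k$-simplex has measure within a constant factor of $d^{3-k}$, where $d$ is the
diameter of any tetrahedron containing the simplex. The constant depends only on $\Omega$.
\end{theorem}

\begin{proof}
The dual cell is a union of simplices, each spanned by the circumcenters of a maximal increasing chain of faces that starts at the given simplex.
Because the mesh is well-centered, these simplices are nondegenerate and do not overlap. There are finitely many element shapes, so each has measure
comparable to the $(3-k)$th power of the diameter of its tetrahedron. Boundedly many tetrahedra contribute, and their diameters are comparable.
\end{proof}

Taking $\sigma$ to be a constant that tends to zero gives a quasi-uniform, shape-regular, uniformly well-centered family of meshes of $\Omega$.

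\section{Conclusions}

We have shown that the shape of a polyhedral domain is never an obstruction to well-centered meshing in three dimensions. A fixed finite set of element
shapes suffices to conform to the domain and to follow any size function, at a constant-factor cost in the number of elements.

Several questions remain. Our construction passes through many separated scales, and we have no useful bound on the number of tetrahedra in terms of the
complexity of the input. It would be interesting to know whether the margins by which the circumcenters lie inside their simplices can be made independent
of the domain, away from its sharp features. We also do not know whether every polytope of dimension four or more has a well-centered triangulation.
Lemma~\ref{lem:join} and the roof construction work in every dimension, but we have no higher-dimensional replacement for the slab of Section~\ref{sec:slab}.

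\raggedright
\end{document}
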